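\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lay}{\mathrm{lay}}
\newcommand{\blk}{\mathrm{blk}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Second order conformal Yee scheme without small cell restriction for curved perfectly conducting boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Yee's scheme for the three dimensional Maxwell equations in a smooth cavity whose perfectly conducting wall cuts the grid arbitrarily.
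For the conformal scheme of Dey and Mittra, we prove that there are no spurious modes and that the eigenvalues, and the fields away from the wall, converge with second order.
The time step of that scheme degenerates with the cut cells.
Weighting the edges by a suitable function of the distance to the wall removes this restriction.
The new scheme keeps the stencil, the diagonal coefficients and the error estimates, and it is stable at any prescribed fraction, less than one, of the Courant limit of free space.
\end{abstract}

\section{Introduction}

Since its introduction in 1966, Yee's scheme \cite{yee} has become a standard tool for the simulation of antennas, microwave devices, accelerator cavities and photonic structures \cite{taflove}.
It is explicit, it conserves an energy, and it only needs a Cartesian grid.
The electric field is stored on the edges of the grid and the magnetic field on the faces.
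With mesh size $h$ and time step $\tau$, the scheme in free space is second order accurate and stable for $\tau<h/\sqrt3$.
These properties are hard to keep together when a metal wall is not aligned with the grid.
We consider this difficulty for the cavity problem
\begin{equation}\label{eq:maxwell}
\left\{
\begin{aligned}
\partial_tE&=\curl H-J,\qquad \partial_tH=-\curl E &&\text{in }\Omega\subset\RR^3,\\
n\times E&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $n$ is the outer unit normal.

On fitted meshes the theory is well developed.
Monk and S\"uli \cite{monk} proved second order convergence on nonuniform rectangular grids, and Nicolaides and Wang \cite{nicolaides} analyzed the covolume generalization.
For a curved wall, the simplest treatment is a staircase, which loses the second order \cite{cangellaris}.
Ditkowski, Dridi and Hesthaven \cite{ditkowski} modified the stencil at the wall in one and two dimensions.
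Consistent modifications of the coefficients were studied in \cite{tornberg}, and an energy conserving version in two dimensions in \cite{engquist}.
Correction functions and ghost values are used in \cite{law,zou}.

The best known conformal method is due to Dey and Mittra \cite{dey}.
Let $\alpha_e$ and $\beta_f$ be the fractions of the edge $e$ and of the face $f$ which lie in $\Omega$.
Before time discretization, the method reads
\begin{equation}\label{eq:semi}
\partial_tE_e=(\curl_h^TH)_e-J_e,\qquad \partial_tH_f=-\frac1{\beta_f}\big(\curl_h(\alpha E)\big)_f ,
\end{equation}
where $\curl_h$ and $\curl_h^T$ are the two difference curls of Yee.
Computations show second order convergence of the frequencies \cite{nieter,bauer}.
To our knowledge, neither this rate nor the absence of spurious modes has been proved in three dimensions.

A second problem is that $\alpha_e/\beta_f$ is unbounded, so the stable time step can be arbitrarily small.
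If small faces are discarded to keep $\tau/h$ fixed, the observed order returns to one on fine grids \cite{nieter}.
One can also shorten the offending edges \cite{benkler,zag07}, which perturbs the geometry.
Enlarged cells \cite{zag03,xiao} avoid the reduction of the time step, and second order is observed, but the stencil is widened.
This leaves the question whether a scheme of the form \eqref{eq:semi} can be second order with a time step independent of the cuts.

We answer both questions.
Our weights resemble those in the nonlocal diffusion model of Meng and Shi \cite{mengshi}.
They impose a Dirichlet condition by a diagonal penalty with weight $1/\mu$, where $\mu$ is the distance $d$ to the boundary, truncated at the scale of the model.
The penalty preserves the symmetric structure and is consistent with the profile $d$.
The truncation error is still large in a boundary layer, but the penalty controls it, and the model is second order.
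In \eqref{eq:semi}, the electric energy of the voltages $U=\alpha E$ is $h^3\sum U_e^2/\alpha_e$, so $1/\alpha_e$ acts as such a penalty.
We keep $\beta_f$ and take
\begin{equation}\label{eq:new}
\alpha_e=\frac1h\int_e w\Big(\frac{d(x)}h\Big)\,\mathrm ds,\qquad
w(s)=\begin{cases}\kappa\min\{s,1\},&0\le s<\ell,\\ 1,&s\ge\ell,\end{cases}
\qquad \ell=\frac{\kappa}{2(\kappa-1)},
\end{equation}
with a parameter $1<\kappa\le2$.
The factor $\min\{d/h,1\}$ gives stability for $\tau<h/\sqrt{3\kappa}$.
The value of $\ell$ gives $w$ mean one across the layer, so the potential $d$ is unchanged outside the layer.
One may view $1/w$ as the permittivity of a coating with harmonic mean one.
The role of the harmonic mean for normal fields is familiar from subpixel smoothing \cite{farjadpour}.
For scalar equations, a symmetric difference scheme with inverse distance weights is given in \cite{gibou}.

The proof in \cite{mengshi} rests on a maximum principle, which Maxwell's equations do not have.
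We use an estimate showing that the weights prevent discrete divergence free fields from concentrating in the layer.
Its proof combines a gauge transformation along grid lines with the discrete compactness technique for edge elements \cite{kikuchi,hiptmair}.

Section \ref{sec:schemes} defines the two schemes and states the results.
The boundary layer estimates are derived in Section \ref{sec:layer}.
Stability is proved in Section \ref{sec:stab}, convergence of the eigenvalues in Section \ref{sec:spec}, and convergence of the fields in Section \ref{sec:fields}.
Section \ref{sec:concl} discusses the scope of the results, and two technical lemmas are proved in the appendices.

\section{Conformal Schemes}\label{sec:schemes}

Let $d(x)=\operatorname{dist}(x,\RR^3\setminus\Omega)$ and $\Omega_\epsilon=\{x\in\Omega:d(x)<\epsilon\}$.
Both schemes are covered by the following setting.

\begin{assumption}\label{ass}\leavevmode
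\begin{itemize}
\item Domain and grid: $\Omega\subset\RR^3$ is a bounded connected open set with $C^\infty$ boundary. The grid is any translate of $h\mathbb Z^3$.
\item Weight function: $w$ is piecewise continuous on $[0,\infty)$, $w(0)=0$, and there are $p\in\{0,1\}$, $0<\gamma\le\kappa$ and $\ell\ge1$ such that
\begin{itemize}
\item[(a)] (behavior at the wall) $\gamma\min\{s,1\}^p\le w(s)\le\kappa\min\{s,1\}^p$ for $s>0$;
\item[(b)] (finite layer) $w(s)=1$ for $s\ge\ell$;
\item[(c)] (unit mean) $m:=\int_0^\ell(w(s)-1)\,\mathrm ds=0$.
\end{itemize}
\end{itemize}
\end{assumption}

Throughout, $h$ is sufficiently small.
The threshold for $h$ and the constants $C$ never depend on $\tau$ or on the position of the grid, and $C$ is independent of $h$.

An \emph{element} $\sigma$ is a closed edge or face of the grid.
Its center is $x_\sigma$, and $t_\sigma$ is the coordinate vector tangent to the edge or normal to the face.
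The weights are
\[
\alpha_e=\frac1h\int_e w(d/h)\,\mathrm ds\le\kappa,\qquad \beta_f=\frac{|f\cap\Omega|}{h^2}\le1 .
\]
An element is \emph{active} if it meets $\Omega$, that is, if its weight is positive.
Every face containing an active edge is active.
No active element is discarded.
With $L=\ell+5$, we call $\sigma$ a \emph{layer} element if $d(x_\sigma)<Lh$, and a \emph{bulk} element otherwise.
Bulk elements have weight one, and there are $O(h^{-2})$ active layer elements.

The following bounds will be used repeatedly.

\begin{proposition}\label{prop:weights}
Let $e$ be an edge, $f$ a face containing $e$, and $x$ an endpoint of $e$. Then
\[
\min\Big\{\frac{\alpha_e}\gamma,\ \beta_f\Big\}\ge\frac1h\int_e\min\{d/h,1\}\,\mathrm ds,
\qquad \alpha_e\ge\frac\gamma2\min\{d(x)/h,1\}^{p+1}.
\]
\end{proposition}
\begin{proof}
The segment of $f$ perpendicular to $e$ at $y\in e$ has length at least $\min\{d(y),h\}$ in $\Omega$.
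Together with (a), this gives the first bound.
Since $d$ is $1$-Lipschitz, $\alpha_e\ge\gamma\int_0^s(s-t)^p\,\mathrm dt$ for $s=\min\{d(x)/h,1\}$, which gives the second.
\end{proof}

Let $V_0$ be the space of node functions vanishing outside $\Omega$.
Let $V_1$ and $V_2$ be the spaces of edge and face functions vanishing on inactive elements.
For $e=[x,x+ht_e]$, set
\[
(\nabla_h\phi)_e=\frac{\phi(x+ht_e)-\phi(x)}h,\qquad (\curl_hU)_f=\frac1h\sum_{e\subset f}\pm U_e,
\]
with the signs of Stokes' formula.
Then $\nabla_hV_0\subset V_1$, $\curl_hV_1\subset V_2$ and $\curl_h\nabla_h=0$.
We write $(a,b)_0=h^3\sum a_\sigma b_\sigma$, with norm $\norm\cdot_0$, and $\curl_h^T$ for the transpose of $\curl_h$ on the whole grid.
The spaces $V_1$ and $V_2$ carry the energy products
\[
\ip UV=h^3\sum_{e\text{ active}}\frac{U_eV_e}{\alpha_e},\qquad
\ip B{B'}=h^3\sum_{f\text{ active}}\frac{B_fB'_f}{\beta_f},
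\]
with norm $\norm\cdot$.
Note that $\norm a_0\le C\norm a$ on these spaces, and that $\norm{\alpha a}\le C\norm a_0$ and $\norm{\beta a}\le\norm a_0$ for arbitrary edge and face functions, respectively.
The subscripts $\lay$ and $\blk$ restrict a norm to layer or bulk elements.
The operator $\CC=\curl_h:V_1\to V_2$ has the adjoint $\CC^*B=\alpha\curl_h^T(B/\beta)$.

Smooth fields on $\bar\Omega$ are given a fixed smooth extension and are sampled by $(Sg)_\sigma=g(x_\sigma)\cdot t_\sigma$.
If $n\times g=0$ on $\partial\Omega$, we also define
\begin{equation}\label{eq:I}
(Ig)_e=\frac1h\int_{e\cap\Omega}\big(g+\nabla((d_h-d)\psi_g)\big)\cdot t_e\,\mathrm ds,\qquad
d_h=h\int_0^{d/h}w,\qquad \psi_g=\chi_0\,g\cdot\nabla d .
\end{equation}
Here $\chi_0$ is a fixed smooth cutoff, equal to one near $\partial\Omega$ and supported in a collar of $\bar\Omega$ where $d$ is smooth.

With $t_k=k\tau$, the fully discrete scheme on the active elements is
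\begin{equation}\label{eq:scheme}
\begin{aligned}
E_h^{k+1}&=E_h^k+\tau\big(\curl_h^TH_h^{k+1/2}-SJ(t_{k+1/2})\big),\\
H_h^{k+3/2}&=H_h^{k+1/2}-\tau\beta^{-1}\curl_h(\alpha E_h^{k+1}).
\end{aligned}
\end{equation}
It is started with $\alpha E_h^0=IE(0)$ and $H_h^{1/2}=SH(0)-\frac\tau2\beta^{-1}\curl_h(\alpha E_h^0)$.
The Courant condition is
\begin{equation}\label{eq:cfl}
\tau\norm\CC\le2\theta\quad\text{for a fixed }\theta<1 .
\end{equation}
For a function $\rho\ge0$, we measure the error by
\[
\mathcal E_\rho^k=\Big(h^3\sum_e\alpha_e\rho(x_e)^2\big|E_h^k-SE(t_k)\big|_e^2
+h^3\sum_f\beta_f\rho(x_f)^2\big|H_h^{k+1/2}-SH(t_{k+1/2})\big|_f^2\Big)^{1/2}.
\]

Finally, let
\[
X=\{u\in H_0(\curl;\Omega):\dv u=0\},\qquad X_h=\{U\in V_1:\ip U{\nabla_h\phi}=0\ \ \forall\phi\in V_0\}.
\]
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\curl\curl$ on $X$.
Let $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ be those of $\CC^*\CC$ on $X_h$, with $\lambda_{j,h}=\infty$ for $j>\dim X_h$.
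Both lists count multiplicity.
The positive finite $\lambda_{j,h}$ are exactly the squares of the nonzero frequencies of \eqref{eq:semi}.

\subsection{Dey--Mittra scheme}

The choice $w(s)=1$ for $s>0$ satisfies Assumption \ref{ass} with $p=0$.
It gives the scheme of Dey and Mittra, and in this case $d_h=d$.
The first theorem says that the whole spectrum is approximated correctly, however small the cut edges and faces are.

\begin{theorem}\label{thm:spec}
There is a constant $C$ such that
\begin{equation}\label{eq:unif}
\sup_{j\ge1}\Big|\frac1{1+\lambda_{j,h}}-\frac1{1+\lambda_j}\Big|\le Ch^{1/2},
\end{equation}
and $\lambda_{j,h}=0$ if and only if $\lambda_j=0$.
Moreover, for each $j$ there are $C_j$ and $h_j>0$ such that
\[
|\lambda_{j,h}-\lambda_j|\le C_jh^2\qquad\text{for }h\le h_j .
\]
\end{theorem}

In the time domain, the fields are second order accurate away from the wall.

\begin{theorem}\label{thm:L2}
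Let $E,H,J\in C^\infty(\bar\Omega\times[0,T])$ solve \eqref{eq:maxwell}, and assume \eqref{eq:cfl}. Then, for $0\le t_k\le T-\tau$,
\[
\mathcal E_1^k\le Ch^{3/2},\qquad \mathcal E_d^k\le Ch^2 .
\]
\end{theorem}

For a cavity excited from rest, the estimate also holds pointwise.

\begin{theorem}\label{thm:max}
Let $E,H,J\in C^\infty(\bar\Omega\times\RR)$ solve \eqref{eq:maxwell} and vanish, with their extensions, for $t\le0$.
Assume \eqref{eq:cfl}, and let $K\subset\Omega$ be compact. Then, for $0\le t_k\le T$,
\[
\max_{x_e\in K}\big|E_h^k-SE(t_k)\big|_e+\max_{x_f\in K}\big|H_h^{k+1/2}-SH(t_{k+1/2})\big|_f\le C_{K,T}h^2 .
\]
\end{theorem}

Testing with a single active edge shows that $\norm\CC^2\ge h^{-2}\sum_{f\supset e}\alpha_e/\beta_f$.
For the Dey--Mittra weights, one thin face can therefore force an arbitrarily small time step.

\subsection{Distance weighted scheme}

The function $w$ in \eqref{eq:new} satisfies Assumption \ref{ass} with $p=1$, because $\kappa(\ell-\frac12)=\ell$.

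\begin{theorem}\label{thm:new}
Let $w$ satisfy Assumption \ref{ass} with $p=1$. Then $\norm\CC\le\sqrt{12\kappa}/h$.
Consequently \eqref{eq:cfl} holds, and \eqref{eq:scheme} with $J=0$ conserves a positive definite energy, whenever
\[
\tau\le\frac{\theta h}{\sqrt{3\kappa}} .
\]
Theorems \ref{thm:spec}, \ref{thm:L2} and \ref{thm:max} hold for this scheme as well.
\end{theorem}

For $\kappa=2$ the weight differs from one in a layer of width $h$, and the bound on $\tau$ is about $70\%$ of the limit in free space.
For $\kappa=5/4$ the width is $2.5h$ and the bound is about $89\%$.
Every fraction below one is reached by taking $\kappa$ close to one.

The unit mean condition cannot be omitted.

\begin{theorem}\label{thm:mean}
Let $w$ satisfy (a) and (b), with $m$ arbitrary.
If $\lambda_j>0$ is simple and $g$ is its normalized eigenfunction, then
\[
\lambda_{j,h}=\lambda_j+m\,h\,\lambda_j\int_{\partial\Omega}(g\cdot n)^2\,\mathrm dS+O(h^2).
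\]
\end{theorem}

In particular, a weight with $p=1$ which only shortens the edges ($w\le1$) has $m<0$, and it is exactly first order for every such mode with $g\cdot n\not\equiv0$.

All proofs below are given for $p=0$ and $p=1$ together.

\section{Boundary layer estimates}\label{sec:layer}

Condition (c) is not used in this section.
For $U\in V_1$, put $N(U)=\norm U+\norm{\CC U}$.
The basic property of the weights is that, up to a gradient, every edge function is small in the layer.

\begin{lemma}\label{lem:gauge}
Every $U\in V_1$ can be written as $U=\nabla_h\phi+z+z'$, where $\phi\in V_0$, $z$ is supported on bulk edges, $z'$ is supported on active layer edges, and
\[
\norm{z'}\le ChN(U),\qquad \norm z_0+\norm{\curl_hz}_0\le CN(U).
\]
\end{lemma}

The proof is in Appendix \ref{app:gauge}.
We now use the lemma to compare discrete fields with continuous ones.

\subsection{Continuous and discrete fields}

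We need two facts from \cite{abdg}.
\begin{itemize}
\item[(R1)] Let $k\ge1$, $g\in L^2(\Omega)^3$ and $\curl g,\dv g\in H^{k-1}(\Omega)$. If $n\times g=0$ or $n\cdot g=0$ on $\partial\Omega$, then
$\norm g_{H^k}\le C(\norm g_{L^2}+\norm{\curl g}_{H^{k-1}}+\norm{\dv g}_{H^{k-1}})$.
\item[(R2)] The curl free fields in $X$ form a space of dimension $b$, where $b+1$ is the number of components of $\partial\Omega$.
\end{itemize}
In particular $X\subset H^1(\Omega)^3$, and the eigenfunctions are smooth on $\bar\Omega$.
Integration along normals gives, for small $\epsilon$,
\begin{equation}\label{eq:strip}
\norm g_{L^2(\Omega_\epsilon)}\le C\epsilon^{1/2}\norm g_{H^1(\Omega)}\quad(g\in H^1),\qquad
\norm g_{L^2(\Omega_\epsilon)}\le C\epsilon\norm{\nabla g}_{L^2(\Omega_\epsilon)}\quad(g\in H^1_0).
\end{equation}

Let $W$ be the reconstruction by the lowest order nodal, edge and face elements on the cubes of the whole grid \cite{nedelec}.
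For node functions it is trilinear interpolation.
For edge and face functions, $Wa=\sum_\sigma a_\sigma\Phi_\sigma t_\sigma$.
Here $\Phi_\sigma$ is the product of interval indicators in the directions along $\sigma$ and hat functions in the remaining directions.
Then $\nabla W=W\nabla_h$, $\curl W=W\curl_h$, and $\norm{Wa}_{L^2(\RR^3)}$ is uniformly equivalent to $\norm a_0$.
For a field $g$ on $\Omega$, define the edge or face function $Qg$ on the whole grid by
\[
(Qg,a)_0=\int_\Omega g\cdot Wa\qquad\text{for all finitely supported }a.
\]
The map $WQ$ is local and bounded in $L^2$, and it reproduces constants away from the wall.
The Poincar\'e inequality on patches of cubes and \eqref{eq:strip} therefore give
\begin{equation}\label{eq:Q1}
\norm{WQg-1_\Omega g}_{L^2(\RR^3)}+\norm{Qg}_{0,\lay}\le Ch^{1/2}\norm g_{H^1(\Omega)} .
\end{equation}
Hence, for every edge or face function $a$,
\begin{equation}\label{eq:Q2}
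\norm{a-Qg}_0\le C\norm{Wa-1_\Omega g}_{L^2(\RR^3)}+Ch^{1/2}\norm g_{H^1(\Omega)} .
\end{equation}
For $\phi\in V_0$, the function $W\phi$ vanishes at distance $2h$ from $\Omega$.
Thus $\norm{W\phi}_{L^2(\partial\Omega)}\le Ch^{1/2}\norm{\nabla W\phi}_{L^2(\RR^3)}$.
If $\dv g=0$, it follows that
\begin{equation}\label{eq:Q3}
|(Qg,\nabla_h\phi)_0|=\Big|\int_{\partial\Omega}g\cdot n\,W\phi\,\mathrm dS\Big|\le Ch^{1/2}\norm g_{H^1(\Omega)}\norm{\nabla_h\phi}.
\end{equation}

We call an edge or face function \emph{plain} if it is supported on elements of weight one.
For a plain edge function $a$ we have $\ip aV=(a,V)_0$ and $a-\alpha Qg=\alpha(a-Qg)$, and likewise for faces.
We also fix a smooth cutoff $\eta$ with $\eta=0$ for $d\le(\ell+2)h$, $\eta=1$ for $d\ge(\ell+3)h$, and $|\nabla^k\eta|\le Ch^{-k}$ for $k\le2$.

\subsection{Estimate of the electric field}

\begin{lemma}\label{lem:E}
For $U\in X_h$ there is $g\in X$ with $\norm g_{H^1}\le CN(U)$ and
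\[
\norm{U-\alpha Qg}+\norm{WU-1_\Omega g}_{L^2(\RR^3)}\le Ch^{1/2}N(U).
\]
\end{lemma}
\begin{proof}
Assume $N(U)=1$ and decompose $U$ by Lemma \ref{lem:gauge}.
The field $Wz$ is supported in $\{d\ge(\ell+3)h\}$ and is bounded in $H_0(\curl;\Omega)$.
Write
\[
Wz=g+\nabla\psi,\qquad g\in X,\quad\psi\in H_0^1(\Omega).
\]
By (R1), $\norm g_{H^1}\le C$.
On $\Omega_{(\ell+3)h}$ we have $\nabla\psi=-g$.
By \eqref{eq:strip}, the $L^2$ norms of $\nabla\psi$ and $\psi$ on this strip are $O(h^{1/2})$ and $O(h^{3/2})$.
So the field
\[
\tilde g=Wz-\nabla(\eta\psi)=\eta g-\psi\nabla\eta
\]
belongs to $H^1(\RR^3)^3$ and satisfies
\[
\norm{\tilde g-1_\Omega g}_{L^2}\le Ch^{1/2},\qquad \norm{\nabla\tilde g}_{L^2}\le Ch^{-1/2}.
\]

On a grid cube $D$, the curl free edge element fields are the gradients of trilinear functions.
By finite dimensionality and scaling, there is a trilinear $q$ with
$\norm{\nabla(Wz-\nabla q)}_{L^2(D)}\le C\norm{\curl Wz}_{L^2(D)}$.
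Since $\curl Wz=\curl\tilde g$, we get
\[
|\eta\psi-q|_{H^2(D)}\le C\norm{\nabla\tilde g}_{L^2(D)} .
\]
Thus $\eta\psi$ is continuous, and its nodal values define $\tilde\phi\in V_0$.
Trilinear interpolation reproduces $q$, so the Bramble--Hilbert lemma gives
$\norm{\nabla(\eta\psi-W\tilde\phi)}_{L^2}\le Ch\norm{\nabla\tilde g}_{L^2}\le Ch^{1/2}$.
The edge function $\tilde U=z-\nabla_h\tilde\phi$ is plain, and by \eqref{eq:Q2},
\begin{equation}\label{eq:Ut}
\norm{W\tilde U-1_\Omega g}_{L^2}+\norm{\tilde U-Qg}_0\le Ch^{1/2}.
\end{equation}

Now $U-\tilde U=z'+\nabla_h\xi$ with $\xi=\phi+\tilde\phi\in V_0$.
Since $U\in X_h$, the bounds \eqref{eq:Q3} and \eqref{eq:Ut} yield
\[
\norm{\nabla_h\xi}^2=-(\tilde U,\nabla_h\xi)_0-\ip{z'}{\nabla_h\xi}\le Ch^{1/2}\norm{\nabla_h\xi}.
\]
Hence $\norm{U-\tilde U}\le Ch^{1/2}$, and the lemma follows from \eqref{eq:Ut}.
\end{proof}

\subsection{Estimate of the resolvent}

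Let $\mathcal T_h=(1+\CC^*\CC)^{-1}$ on $X_h$.
Define the compact nonnegative operator $\mathcal T$ on $L^2(\Omega)^3$ by $\mathcal Tg\in X$ and
\[
\int_\Omega\big(\curl\mathcal Tg\cdot\curl v+\mathcal Tg\cdot v\big)=\int_\Omega g\cdot v\qquad\forall v\in X .
\]

\begin{lemma}\label{lem:res}
Let $F\in X_h$, $U=\mathcal T_hF$ and $u=\mathcal T(WF|_\Omega)$. Then $\norm u_{H^2}\le C\norm F$ and
\[
\norm{U-\alpha Qu}+\norm{\CC U-\beta Q\curl u}\le Ch^{1/2}\norm F .
\]
\end{lemma}
\begin{proof}
Assume $\norm F=1$.
We have $\curl\curl u+u=P(WF)$, where $P$ is the orthogonal projection of $L^2(\Omega)^3$ onto the divergence free fields.
Applying (R1) first to $\curl u$ and then to $u$ gives $\norm u_{H^2}\le C$.

We first construct a plain approximation of $u$.
Choose $\psi\in H^3\cap H_0^1$, with bounded norm, such that $\partial_n\psi=u\cdot n$ on $\partial\Omega$.
Then $Z=u-\nabla\psi\in H^2\cap H_0^1$.
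By \eqref{eq:strip}, both $v=\psi$ and $v=Z$ satisfy
\[
\norm{(1-\eta)v}_{H^1(\Omega)}\le Ch^{1/2},\qquad\norm{\eta v}_{H^2}\le Ch^{-1/2}.
\]
Let $\tilde U_e$ be the mean of $(\eta Z+\nabla(\eta\psi))\cdot t_e$ over $e$.
Then $\tilde U$ and $\CC\tilde U$ are plain.
By the Bramble--Hilbert lemma, $W\tilde U$ differs from $\eta Z+\nabla(\eta\psi)$ in $H(\curl;\RR^3)$ by at most $Ch(\norm{\eta Z}_{H^2}+\norm{\eta\psi}_{H^2})$.
So \eqref{eq:Q2} gives
\begin{equation}\label{eq:uI}
\norm{\tilde U-Qu}_0+\norm{\CC\tilde U-Q\curl u}_0\le Ch^{1/2}.
\end{equation}

Put $a_h(U,V)=\ip{\CC U}{\CC V}+\ip UV$.
Since $U,F\in X_h$, we have $a_h(U,V)=\ip FV$ for every $V\in V_1$.
We claim that
\begin{equation}\label{eq:cons}
|a_h(\tilde U,V)-\ip FV|\le Ch^{1/2}N(V)\qquad\forall V\in V_1 .
\end{equation}
For $V\in\nabla_hV_0$, this follows from \eqref{eq:uI} and \eqref{eq:Q3}.
It remains to consider $V\in X_h$ with $N(V)=1$.
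Let $g$ be the field associated with $V$ by Lemma \ref{lem:E}.
By \eqref{eq:uI},
\[
a_h(\tilde U,V)=\int_\Omega\big(\curl u\cdot\curl WV+u\cdot WV\big)+O(h^{1/2}).
\]
Let $G\in H^1(\RR^3)^3$ be a bounded extension of $\curl u$.
Then $\int_{\RR^3}G\cdot\curl WV=\int_{\RR^3}\curl G\cdot WV$.
Outside $\Omega$, both integrands are supported in a strip of width $2h$.
On this strip the $L^2$ norms of $G$ and $WV$ are $O(h^{1/2})$, by the exterior version of \eqref{eq:strip} and by Lemma \ref{lem:E}.
Therefore
\begin{align*}
a_h(\tilde U,V)&=\int_\Omega P(WF)\cdot WV+O(h^{1/2})=\int_\Omega WF\cdot g+O(h^{1/2})\\
&=\ip F{\alpha Qg}+O(h^{1/2})=\ip FV+O(h^{1/2}).
\end{align*}
This proves \eqref{eq:cons}.
Taking $V=U-\tilde U$ gives $N(U-\tilde U)\le Ch^{1/2}$, and \eqref{eq:uI} finishes the proof.
\end{proof}

Combining \eqref{eq:Q1} with Lemma \ref{lem:E}, and with Lemma \ref{lem:res} for $F=U+\CC^*\CC U$, we obtain the estimates which replace the maximum principle.

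\begin{corollary}\label{cor:trace}
For every $U\in X_h$,
\[
\norm U_\lay\le Ch^{1/2}\big(\norm U+\norm{\CC U}\big),\qquad
\norm{\CC U}_\lay\le Ch^{1/2}\big(\norm U+\norm{\CC^*\CC U}\big).
\]
\end{corollary}

\subsection{Truncation error}

In view of Corollary \ref{cor:trace}, we measure a residual $r$ in $V_1$ or $V_2$ by
\[
[r]=h^{1/2}\norm r_\lay+\norm r_\blk .
\]
Writing $dr$ for the function $d(x_\sigma)r_\sigma$, we have
\begin{equation}\label{eq:bracket}
\norm r\le h^{-1/2}[r],\qquad \norm{dr}\le C[r],\qquad
|\ip rV|\le[r]\big(h^{-1/2}\norm V_\lay+\norm V\big).
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $g$ and $G$ be smooth fields with $n\times g=0$ on $\partial\Omega$. Then
\[
\big[Ig-\alpha S(g+mh\nabla\psi_g)\big]+\big[\CC Ig-\beta S\curl g\big]+\big[\CC^*\beta SG-\alpha S\curl G\big]\le Ch^2 .
\]
If $G=0$ in $\Omega$, then also $[\alpha SG]+[\beta SG]\le Ch^2$.
The constants depend on the fields only through bounds on finitely many derivatives.
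\end{lemma}

The proof is in Appendix \ref{app:trunc}.
The second statement allows us to apply equations which hold in $\Omega$ to the samples of the extended fields.

\section{Proof of stability (Theorem \ref{thm:new})}\label{sec:stab}

Let $p=1$.
By (a) and Proposition \ref{prop:weights},
\[
\alpha_e\le\kappa\min_{f\supset e}\beta_f .
\]
Let $B=\beta H\in V_2$, and for $0<s<1$ put $H^s=H1_{\{\beta>s\}}$.
If all four faces containing $e$ have $\beta_f>s$, then $(\curl_h^TH)_e=(\curl_h^TH^s)_e$.
On the whole grid, the Fourier symbol of $\curl_h^T$ has norm at most $\sqrt{12}/h$.
Therefore
\[
\norm{\CC^*B}^2=h^3\sum_e\alpha_e(\curl_h^TH)_e^2
\le\kappa\int_0^1\norm{\curl_h^TH^s}_0^2\,\mathrm ds
\le\frac{12\kappa}{h^2}\int_0^1\norm{H^s}_0^2\,\mathrm ds=\frac{12\kappa}{h^2}\norm B^2 .
\]
This is the bound on $\norm\CC$.

We recall the usual energy argument, which applies to both values of $p$.
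In the variables $U=\alpha E_h$ and $B=\beta H_h$, the scheme is a special case of
\begin{equation}\label{eq:lf}
U^{k+1}-U^k=\tau\big(\CC^*B^{k+1/2}+r^{k+1/2}\big),\qquad
B^{k+3/2}-B^{k+1/2}=\tau\big(-\CC U^{k+1}+q^{k+1}\big).
\end{equation}
For $r=q=0$, test the two equations with $U^{k+1}+U^k$ and $B^{k+3/2}+B^{k+1/2}$.
This shows that
\[
\norm{U^k}^2+\norm{B^{k+1/2}}^2+\tau\ip{\CC U^k}{B^{k+1/2}}
\]
does not depend on $k$.
Under \eqref{eq:cfl}, it lies between $1-\theta$ and $1+\theta$ times $\norm{U^k}^2+\norm{B^{k+1/2}}^2$.
For general sources, Duhamel's formula then gives
\begin{equation}\label{eq:duhamel}
\norm{U^k}+\norm{B^{k+1/2}}\le C_\theta\Big(\norm{U^0}+\norm{B^{1/2}}+\tau\sum_{i=0}^{k-1}\big(\norm{r^{i+1/2}}+\norm{q^{i+1}}\big)\Big).
\end{equation}
The convergence statements of Theorem \ref{thm:new} are proved in the next two sections.

\section{Spectral convergence (Theorems \ref{thm:spec} and \ref{thm:mean})}\label{sec:spec}

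In this section $m$ is arbitrary.

\subsection{Absence of spurious modes}

Define $R:X_h\to L^2(\Omega)^3$ by $RF=WF|_\Omega$.
Its adjoint is $R^*g=P_h(\alpha Qg)$, where $P_h$ is the orthogonal projection of $V_1$ onto $X_h$.
Lemma \ref{lem:res} implies
\[
\norm{\mathcal T_h-R^*\mathcal TR}\le Ch^{1/2}.
\]
For $g\in X$, \eqref{eq:Q3} gives $\norm{(1-P_h)\alpha Qg}\le Ch^{1/2}\norm g_{H^1}$.
With \eqref{eq:Q1}, we get $\norm{RR^*g-g}_{L^2}\le Ch^{1/2}\norm g_{H^1}$.
The operator $\mathcal T^{1/2}$ maps $L^2$ boundedly into $X$, so
\[
\norm{\mathcal T^{1/2}RR^*\mathcal T^{1/2}-\mathcal T}\le Ch^{1/2}.
\]
The operators $R^*\mathcal TR$ and $\mathcal T^{1/2}RR^*\mathcal T^{1/2}$ have the same nonzero eigenvalues, with multiplicity.
The min-max principle now gives \eqref{eq:unif}.

The set $\RR^3\setminus\Omega$ has $b$ bounded components, and each contains a node.
Let $\phi_1,\dots,\phi_b$ be their indicator functions on the nodes.
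An inactive edge lies in a single component of $\RR^3\setminus\Omega$, so $\nabla_h\phi_i\in V_1$.
These functions are curl free and linearly independent modulo $\nabla_hV_0$.
Their projections onto $X_h$ show that the first $b$ discrete eigenvalues vanish.
By (R2) and \eqref{eq:unif}, $\lambda_{b+1,h}\ge\lambda_{b+1}/2>0$.
This proves the statement on zero eigenvalues, and it gives the uniform inequality
\begin{equation}\label{eq:poincare}
\norm V\le C\norm{\CC V},\qquad \norm{\CC V}\le C\norm{\CC^*\CC V}\qquad\text{for }V\in\operatorname{ran}\CC^*\subset X_h .
\end{equation}

\subsection{Second order convergence}

Let $\lambda=\lambda_j>0$, with eigenspace $Y$.
Let $Y_h$ be spanned by the discrete eigenvectors whose indices $i$ satisfy $\lambda_i=\lambda$.
Then $\dim Y_h=\dim Y$.
By \eqref{eq:unif}, every other eigenvalue $\nu$ of $\CC^*\CC$ on $V_1$ satisfies $1+\nu\le C|\nu-\lambda|$.

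For $g\in Y$ with $\norm g_{L^2}=1$ and $V\in V_1$, we have the identity
\begin{equation}\label{eq:eigres}
\ip{\CC Ig}{\CC V}-\lambda\ip{Ig}V=\ip q{\CC V}+\ip rV-\lambda mh\ip{\alpha S\nabla\psi_g}V,
\end{equation}
where
\[
q=\CC Ig-\beta S\curl g,\qquad r=\CC^*\beta S\curl g-\lambda Ig+\lambda mh\,\alpha S\nabla\psi_g .
\]
Since $\curl\curl g=\lambda g$, Lemma \ref{lem:trunc} gives $[q]+[r]\le Ch^2$.
In particular, the right side of \eqref{eq:eigres} is at most $ChN(V)$.

Expand $Ig=\sum c_iV_i$ in an orthonormal eigenbasis of $\CC^*\CC$, with eigenvalues $\nu_i$.
Insert $V=\sum_{V_i\notin Y_h}\operatorname{sgn}(\nu_i-\lambda)c_iV_i$ into \eqref{eq:eigres}.
The left side is $\sum_{V_i\notin Y_h}|\nu_i-\lambda|c_i^2\ge C^{-1}N(V)^2$.
Hence the distance from $Ig$ to $Y_h$ is $O(h)$.
By Lemma \ref{lem:trunc} and a Riemann sum, $\norm{Ig}=1+O(h)$.
So $I$, followed by the projection onto $Y_h$, is a bijection from $Y$ to $Y_h$ which preserves norms up to a factor $1+O(h)$.

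Now let $V\in Y_h$ be a normalized eigenvector for $\lambda_{j,h}$.
Choose a normalized $g\in Y$ with $\norm{Ig-V}\le Ch$.
By Corollary \ref{cor:trace} and \eqref{eq:bracket}, the first two terms on the right of \eqref{eq:eigres} are $O(h^2)$.
On the wall $\psi_g=-g\cdot n$, so
\[
\ip{\alpha S\nabla\psi_g}V=\int_\Omega\nabla\psi_g\cdot g+O(h)=-\int_{\partial\Omega}(g\cdot n)^2\,\mathrm dS+O(h).
\]
Thus \eqref{eq:eigres} becomes
\[
(\lambda_{j,h}-\lambda)(1+O(h))=\lambda mh\int_{\partial\Omega}(g\cdot n)^2\,\mathrm dS+O(h^2).
\]
For $m=0$ this completes the proof of Theorem \ref{thm:spec}.
For a simple eigenvalue it is Theorem \ref{thm:mean}.

\section{Convergence of the fields}\label{sec:fields}

From now on $m=0$.
Let $P_1$ and $P_2$ be the orthogonal projections onto $\operatorname{ran}\CC^*\subset V_1$ and $\operatorname{ran}\CC\subset V_2$.
The next lemma splits a residual into a part with a small potential and a part which is small away from the wall.

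\begin{lemma}\label{lem:split}
For $r\in V_1$ and $q\in V_2$, define $y_2\in\operatorname{ran}\CC$ and $y_1\in\operatorname{ran}\CC^*$ by $\CC^*y_2=P_1r$ and $\CC y_1=P_2q$. Then
\[
\norm{y_2}+\norm{d(1-P_1)r}\le C[r],\qquad \norm{y_1}+\norm{d(1-P_2)q}\le C[q].
\]
\end{lemma}
\begin{proof}
Write $y_2=\CC V$ and $y_1=\CC^*\CC V'$ with $V,V'\in\operatorname{ran}\CC^*$.
By \eqref{eq:bracket}, Corollary \ref{cor:trace} and \eqref{eq:poincare},
\[
\norm{y_2}^2=\ip rV\le C[r]\norm{y_2},\qquad \norm{y_1}^2=\ip q{\CC V'}\le C[q]\norm{y_1}.
\]

Put $r_0=r-\CC^*y_2=(1-P_1)r$, and let $\rho=\max\{d-(L+1)h,0\}$, evaluated at the centers of the elements.
Since $r_0$ is orthogonal to $\CC^*(\rho^2y_2)$,
\[
\norm{\rho r_0}^2=\ip{r_0}{\rho^2r}+\ip{r_0}{\CC^*(\rho^2y_2)-\rho^2\CC^*y_2}.
\]
A pair $e\subset f$ contributes to the last term only if $\rho_e\ne\rho_f$.
Both elements are then in the bulk, and $|\rho_f^2-\rho_e^2|\le h(\rho_e+h)$.
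Therefore
\[
\norm{\rho r_0}^2\le C\norm{\rho r_0}\big(\norm r_\blk+\norm{y_2}\big)+Ch\norm{r_0}\norm{y_2}.
\]
As $h\norm{r_0}\le h\norm r\le[r]$, we get $\norm{\rho r_0}\le C[r]$.
Since $d\le\rho+Ch$, also $\norm{dr_0}\le C[r]$.
The same argument, with $\CC$ and $y_1$ in place of $\CC^*$ and $y_2$, applies to $q$.
\end{proof}

\subsection{Proof of the $L^2$ estimates (Theorem \ref{thm:L2})}

Testing with one bulk edge gives $\norm\CC\ge2/h$, so \eqref{eq:cfl} implies $\tau\le h$.
Let $\delta_\tau v(t)=(v(t+\tau/2)-v(t-\tau/2))/\tau$, where $H$ is extended smoothly to negative times.
The errors
\[
u^k=\alpha E_h^k-IE(t_k),\qquad v^{k+1/2}=\beta H_h^{k+1/2}-\beta SH(t_{k+1/2})
\]
solve \eqref{eq:lf} with the sources $r(t_{k+1/2})$ and $q(t_{k+1})$, where
\[
r=\CC^*\beta SH-\alpha SJ-I\delta_\tau E,\qquad q=-\CC IE-\beta S\delta_\tau H .
\]
By \eqref{eq:maxwell}, Lemma \ref{lem:trunc} and Taylor's formula in time,
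\begin{equation}\label{eq:rq}
[r]+[q]+[\partial_tr]+[\partial_tq]\le Ch^2 .
\end{equation}
The initial errors satisfy $u^0=0$ and $\norm{v^{1/2}}\le C(\tau h^{3/2}+\tau^2)\le Ch^2$.

Let $y_1(t)$ and $y_2(t)$ be given by Lemma \ref{lem:split}.
They depend linearly on the residuals.
By \eqref{eq:rq}, they and their time derivatives have norm $O(h^2)$.
The sequences
\[
P_1u^k-y_1(t_k),\qquad P_2v^{k+1/2}+y_2(t_{k+1/2})
\]
solve \eqref{eq:lf} with the sources $-\delta_\tau y_1(t_{k+1/2})$ and $\delta_\tau y_2(t_{k+1})$.
So \eqref{eq:duhamel} gives
\[
\norm{P_1u^k}+\norm{P_2v^{k+1/2}}\le Ch^2 .
\]
The remaining components are
\[
(1-P_1)u^k=\tau\sum_{i=0}^{k-1}(1-P_1)r(t_{i+1/2}),\qquad
(1-P_2)v^{k+1/2}=(1-P_2)v^{1/2}+\tau\sum_{i=0}^{k-1}(1-P_2)q(t_{i+1}).
\]
Their norms are $O(h^{3/2})$ by \eqref{eq:bracket}.
After multiplication by $d$, their norms are $O(h^2)$ by Lemma \ref{lem:split}.
Finally $[IE-\alpha SE]\le Ch^2$, so by \eqref{eq:bracket} we may replace $IE$ by $\alpha SE$ in both estimates.
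This proves Theorem \ref{thm:L2}.

\subsection{Proof of the pointwise estimate (Theorem \ref{thm:max})}

Extend the discrete solution by zero to negative times.
The error equations then hold for all integers $k$, and the errors and residuals vanish for $t\le-\tau$.
All time derivatives of $r$ and $q$ satisfy \eqref{eq:rq}.
The preceding proof therefore applies to the time difference quotients of $(u,v)$ of any fixed order.
It shows that they are $O(h^2)$ in the discrete $L^2$ norm on compact subsets of $\Omega$, uniformly on bounded time intervals.

On such a subset all weights equal one.
By Taylor's formula with integral remainder, $r$ and $q$ are there $h^2$ times samples of fields whose derivatives are bounded uniformly in $h$.
So all their difference quotients are $O(h^2)$.
With $\dv_h$ the difference divergence of a face function, the error equations give, on the same subset,
\begin{align*}
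\curl_hu^k&=q(t_k)-\frac{v^{k+1/2}-v^{k-1/2}}\tau,&
\nabla_h^Tu^k&=\tau\sum_{i<k}\nabla_h^Tr(t_{i+1/2}),\\
\curl_h^Tv^{k+1/2}&=\frac{u^{k+1}-u^k}\tau-r(t_{k+1/2}),&
\dv_hv^{k+1/2}&=\tau\sum_{i\le k}\dv_hq(t_i).
\end{align*}
Let $D_1,D_2,D_3$ be the spatial difference quotients.
For a finitely supported edge function $a$, the Fourier transform gives
\[
\sum_i\norm{D_ia}_0^2=\norm{\curl_ha}_0^2+\norm{\nabla_h^Ta}_0^2 .
\]
The same identity holds for face functions with $\curl_h^T$ and $\dv_h$.

Suppose that all difference quotients of $(u,v)$ of spatial order at most $s$, and of any order in time, are locally $O(h^2)$ in $L^2$.
Multiply one of them by a fixed smooth cutoff, and apply the identity and the four equations above.
This gives the same statement for $s+1$.
The case $s=0$ is known, so the statement holds for $s=2$.
The discrete Sobolev inequality in three dimensions then bounds $u$ and $v$ by $Ch^2$ on $K$.
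Since $IE-SE=O(h^2)$ on $K$, Theorem \ref{thm:max} follows.

\section{Discussion and Conclusion}\label{sec:concl}

We have shown that the Dey--Mittra scheme approximates the spectrum of a smooth cavity correctly and with second order, without any condition on the cut cells.
A distance weight resembling that of \cite{mengshi} removes its small cell restriction and keeps the order.
Only the precomputed edge lengths near the wall, and the initial values there, have to be changed.
For the fields, second order is proved away from the wall, while in the unweighted energy norm we prove order $3/2$.
The constants depend on $\kappa$, and Theorem \ref{thm:mean} shows that the limiting value $\kappa=1$ loses second order within this family.
Our analysis is restricted to smooth walls and a homogeneous medium.
Walls with edges and corners, where the fields may be singular, remain to be studied.

\appendix

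\section{Proof of Lemma \ref{lem:gauge}}\label{app:gauge}

At each point of $\partial\Omega$, one of the six signed coordinate vectors $a$ satisfies $a\cdot n\ge1/\sqrt3$.
Hence $\partial\Omega$ is covered by finitely many open balls $O_i$, each with a signed coordinate vector $a_i$, such that the signed distance (positive in $\Omega$) decreases along $a_i$ at rate at least $1/2$ in $O_i$.
Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum_i\chi_i=1$ near $\partial\Omega$, and fix an integer $M\ge2L+4$.
For small $h$, all points within distance $(M+2)h$ of $\operatorname{supp}\chi_i$ lie in $O_i$.
So for $y$ within distance $h$ of $\operatorname{supp}\chi_i$,
\begin{equation}\label{eq:ray}
d(y+ta_i)\le\max\{d(y)-t/2,\,0\},\qquad0\le t\le Mh .
\end{equation}

For a node $x$ within distance $h$ of $\operatorname{supp}\chi_i$, let $e_j(x)$ be the edge from $x+jha_i$ to $x+(j+1)ha_i$. Define
\[
\phi_i(x)=-h\sum_{j=0}^{M-1}(a_i\cdot t_{e_j(x)})\,U_{e_j(x)} .
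\]
If $x\notin\Omega$, all these edges are inactive by \eqref{eq:ray}, and $\phi_i(x)=0$.
Below, inactive elements are omitted from the sums.

We first bound $\phi_i$.
Let $s=\min\{d(x)/h,1\}$.
By \eqref{eq:ray} and (a), $\alpha_{e_j(x)}\le2\kappa s^{p+1}$.
Proposition \ref{prop:weights} then gives $\alpha_{e_j(x)}\le C\alpha_e$ for every edge $e$ with endpoint $x$.
For active $e$ it follows that
\begin{equation}\label{eq:A1}
\frac{\phi_i(x)^2}{\alpha_e}\le Ch^2\sum_j\frac{U_{e_j(x)}^2}{\alpha_{e_j(x)}} .
\end{equation}

Next let $e$ be an active layer edge which meets $\operatorname{supp}\chi_i$.
By \eqref{eq:ray}, the edge $e+Mha_i$ is inactive.
If $e$ is parallel to $a_i$, the sums telescope and $(U-\nabla_h\phi_i)_e=0$.
Otherwise, consider the faces $f_j=e+[jh,(j+1)h]a_i$ for $0\le j<M$.
Summing their circulations gives
\[
(U-\nabla_h\phi_i)_e=h\sum_j\pm(\CC U)_{f_j}.
\]
By \eqref{eq:ray} and Proposition \ref{prop:weights},
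\[
\beta_{f_j}\le\frac1h\int_e\min\{2d/h,1\}\,\mathrm ds\le C\alpha_e .
\]
Therefore
\begin{equation}\label{eq:A2}
\frac{(U-\nabla_h\phi_i)_e^2}{\alpha_e}\le Ch^2\sum_j\frac{(\CC U)_{f_j}^2}{\beta_{f_j}} .
\end{equation}

Set $\phi=\sum_i\chi_i\phi_i$ at nodes with $d<(L+1)h$, and $\phi=0$ at all other nodes.
Then $\phi\in V_0$.
Let $z$ and $z'$ be the bulk and layer parts of $U-\nabla_h\phi$.
On an active layer edge $e=[x,x']$ with $x'=x+ht_e$,
\[
z'_e=\sum_i\chi_i(x)(U-\nabla_h\phi_i)_e-\sum_i\phi_i(x')(\nabla_h\chi_i)_e .
\]
When \eqref{eq:A1} and \eqref{eq:A2} are summed over $e$, each element occurs on the right a bounded number of times.
Hence $\norm{z'}\le ChN(U)$.
On bulk edges, \eqref{eq:A1} gives $\norm{\nabla_h\phi}_\blk\le C\norm U$, so $\norm z_0\le C\norm U$.
Finally, $\curl_hz=\CC U-\curl_hz'$, and thus
\[
\norm{\curl_hz}_0\le\norm{\CC U}_0+Ch^{-1}\norm{z'}_0\le CN(U).
\]

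\section{Proof of Lemma \ref{lem:trunc}}\label{app:trunc}

Write $\psi=\psi_g$ and $Z=g-\nabla(d\psi)$.
Since $n\times g=0$, the field $Z$ vanishes on $\partial\Omega$.
The extensions of $Z$ and $d_h\psi$ by zero are therefore Lipschitz on $\RR^3$, and \eqref{eq:I} reads
\[
(Ig)_e=\big(\nabla_h(d_h\psi)\big)_e+\frac1h\int_eZ\cdot t_e\,\mathrm ds .
\]
Apply Stokes' formula to $Z$ on a face $f$.
The tangential derivatives of $Z$ vanish almost everywhere on $f\setminus\Omega$, because $Z=0$ there.
We obtain the exact relation
\[
(\CC Ig)_f=\frac1{h^2}\int_{f\cap\Omega}\curl g\cdot t_f\,\mathrm dS .
\]
It differs from $\beta_f(S\curl g)_f$ by $O(h\beta_f)$ on layer faces.
On bulk faces the difference is $O(h^2)$ by the midpoint rule.

With $w=w(d/h)$, the field integrated in \eqref{eq:I} is
\[
\nabla(d_h\psi)+Z=wg+(d_h-wd)\nabla\psi+(1-w)Z .
\]
On a layer edge the last two terms are bounded by $Cd$, and by (a) we have $d\le Ch\min\{d/h,1\}\le Chw$.
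Hence $(Ig)_e=\alpha_e\big((Sg)_e+O(h)\big)$ there.
On a bulk edge $d_h=d+mh$, so the integrated field is $g+mh\nabla\psi$.
The midpoint rule gives $(Ig)_e=(S(g+mh\nabla\psi))_e+O(h^2)$.

Centered differences give $\CC^*\beta SG=\alpha\curl_h^TSG=\alpha(S\curl G+O(h^2))$ on all active edges.
If $G=0$ in $\Omega$, then $SG$ vanishes on bulk elements and is $O(h)$ on active layer elements.

Thus each residual $r$ in the lemma is $O(h^2)$ in the bulk and $O(h)$ times the weight in the layer.
There are $O(h^{-2})$ active layer elements, so $\norm r_\lay\le Ch^{3/2}$ and $[r]\le Ch^2$.

\end{document}
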